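\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{{\bf Non-Desarguesian planes with a\\ four-point Pascalian oval}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\Q{\mathbb Q}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Buekenhout, a projective plane containing an oval on which Pascal's theorem holds is Pappian. Hofmann showed in 1971 that hexagons with five distinct vertices suffice for this conclusion. We prove that four vertices do not suffice. In every characteristic we construct an infinite plane which is not Moufang, together with an oval any four points of which lie on a conic of a Pappian subplane. The oval is the projective line over a division algebra of degree three, and a collineation group of the plane acts on it triply transitively.
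\end{abstract}

\section{Introduction}
\label{intro}
An {\em oval} of a projective plane is a set $\Omega$ of at least three points, no three collinear, such that each $A\in\Omega$ lies on exactly one line meeting $\Omega$ in $A$ only. This line is the {\em tangent} at $A$.

A {\em hexagon} inscribed in $\Omega$ is a cyclic sequence $A_1,\ldots,A_6$ of points of $\Omega$. Repetitions are allowed, the side $A_iA_{i+1}$ being the tangent when $A_i=A_{i+1}$, but opposite sides are required to be distinct. The three pairs of opposite sides meet in the {\em diagonal points}, and the hexagon is {\em Pascalian} if these are collinear. The oval is {\em $k$-point Pascalian} if every inscribed hexagon with at most $k$ distinct vertices is Pascalian. A conic of a Pappian plane has this property for every $k$.

Buekenhout \cite{bu1} proved the converse for $k=6$: the plane must be Pappian and the oval must be a conic. Other proofs are found in \cite{ar,ks,ri}. Hofmann \cite{ho} obtained the same conclusion for $k=5$. This leaves the problem of deciding whether a plane with a four-point Pascalian oval is necessarily Pappian. There is some evidence in favour. In a Pappian plane the four-point property characterizes the conics, see \cite{ha}. Fernandes \cite{fe} showed that a finite translation plane of order $n\equiv 3\pmod 4$ with a four-point Pascalian oval is coordinatized by a commutative semifield. For surveys see \cite{fa,ko}, and for a different weakening of Buekenhout's hypothesis see \cite{bhp}. We know of no earlier solution of the four-point problem for arbitrary planes.

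We solve it in the negative. The answer stays negative when the oval is also required to have the perspectivities and the polarity of a conic.

\begin{theorem}
\label{main}
Let $p$ be zero or a prime. There exist an infinite projective plane $\Pi$ and an oval $\Omega$ of $\Pi$ with the following properties.
\begin{itemize}
\item[\rm(I)] Any four points of $\Omega$ lie in a Pappian subplane of characteristic $p$ which meets $\Omega$ in a conic, and the tangents of this conic are tangents of $\Omega$. In particular, $\Omega$ is four-point Pascalian.
\item[\rm(II)] $\Pi$ is not a Moufang plane. In particular, it is neither Desarguesian nor Pappian.
\item[\rm(III)] The collineations preserving $\Omega$ act triply transitively on it. Every point off $\Omega$ is the center of an involutory perspectivity preserving $\Omega$, except for the common point of the tangents when $p=2$.
\item[\rm(IV)] If $p\neq 2$, then $\Omega$ is the set of absolute points of a polarity of $\Pi$.
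\end{itemize}
For $p=0$ there are examples in which every line meets $\Omega$, and examples in which some lines miss $\Omega$.
\end{theorem}

Thus the number five in Hofmann's theorem is best possible. The construction needs a non-commutative division ring, so by Wedderburn's theorem it gives no finite plane. We do not decide the problem under the additional hypothesis that the plane is finite.

The description of a plane through the involutions induced on an oval is that of Buekenhout's abstract ovals \cite{bu2}; for conics it goes back to Hesse's transfer principle. We apply it to the projective line over a division ring. Any four points of such a line lie on a subline over a commutative field, and this gives (I). For five points this fails. Apart from elementary projective geometry, for which we refer to \cite{hp}, the proof depends only on the three standard facts quoted in Section \ref{rings}.

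\section{Some facts on division rings}
\label{rings}
A field is {\em quadratically closed} if every quadratic polynomial over it has a root in it. We call a division ring $D$ {\em admissible} if it satisfies two conditions.
\begin{itemize}
\item[(Q1)] Every element of $D$ lies in a commutative subfield which is quadratically closed.
\item[(Q2)] If $u,v\in D$ and $u^2=v^2$, then $u=\pm v$.
\end{itemize}
Every element of an admissible ring therefore has a square root, which is unique up to sign.

A central division algebra over a field $K$ has {\em degree three} if its dimension over $K$ is $9$. For each element $u$ of such an algebra, the field $K(u)$ has degree $1$ or $3$ over $K$. We use the following facts; see \cite[Chapters 13 and 17]{pi} for the first two and \cite[Chapter VI]{la} for the third.
\begin{itemize}
\item[(F1)] If $A$ is a central division algebra of degree three over $K$, and $K'/K$ is a finite extension of degree prime to $3$, then $A\otimes_K K'$ is a division algebra.
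\item[(F2)] For every prime $\ell$ there is a central division algebra of degree three over $\Q_\ell$.
\item[(F3)] If $\ell$ is odd and $M$ is a finite extension of $\Q_\ell$, then $M^*/M^{*2}$ has order $4$.
\end{itemize}

\begin{lemma}
\label{q2}
A central division algebra of degree three over a field $K$ satisfies {\rm(Q2)}.
\end{lemma}
\begin{proof}
The degree $[K(u):K(u^2)]$ is at most $2$ and divides $3$, so $u\in K(u^2)$. If $u^2=v^2$, then $u$ and $v$ lie in the same commutative field, and $(u-v)(u+v)=0$.
\end{proof}

\begin{proposition}
\label{exist}
Non-commutative admissible division rings exist in every characteristic $p\geq 0$.
\end{proposition}
\begin{proof}
Let $F$ be the prime field. It has a cyclic cubic extension $M$, namely $\mathbb F_{p^3}$ or $\Q(\cos(2\pi/7))$. Let $\sigma$ generate the Galois group. The twisted Laurent series ring $A=M((t;\sigma))$ is a central division algebra of degree three over $k=F((t^3))$.

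By Zorn's lemma, a fixed algebraic closure of $k$ contains a field $K\supseteq k$ which is maximal subject to $D=A\otimes_k K$ being a division algebra. By (F1), $K$ has no proper finite extension of degree prime to $3$. Hence $K$ is perfect unless $p=3$. Also, in a finite Galois extension of $K$, the fixed field of a Sylow $3$-subgroup is $K$, so the Galois group is a $3$-group. It follows that the degree of every finite extension of $K$ is a power of $3$.

Consequently, for $u\in D$ the field $K(u)$ has no extension of degree $2$. This is (Q1), and Lemma \ref{q2} gives (Q2).
\end{proof}

\begin{proposition}
\label{adic}
Let $\ell$ be an odd prime and let $E$ be a central division algebra of degree three over $\Q_\ell$. Then $E$ is the fixed ring of a group of automorphisms of an admissible division ring.
\end{proposition}
\begin{proof}
Let $K$ be the quadratic closure of $\Q_\ell$. It is a Galois extension of $\Q_\ell$ whose finite subextensions have degree a power of $2$. By (F1), $D=E\otimes_{\Q_\ell}K$ is a central division algebra of degree three over $K$. The Galois group of $K/\Q_\ell$ acts on the second factor, with fixed ring $E$. Lemma \ref{q2} gives (Q2).

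For (Q1), let $u\in D$ and $0\neq y\in K(u)$. Choose a finite extension $K_1\subseteq K$ of $\Q_\ell$ which contains the coefficients of the minimal polynomial of $u$ over $K$, and for which $y\in M=K_1(u)$. Since $[M:K_1]$ is odd, the map $K_1^*/K_1^{*2}\to M^*/M^{*2}$ is injective. By (F3) it is surjective. Thus $y=cz^2$ with $c\in K_1$ and $z\in M$. As $c$ is a square in $K$, the element $y$ is a square in $K(u)$. Hence $K(u)$ is quadratically closed.
\end{proof}

\section{Ovals, involutions and division rings}
\label{plane}
From now on, $D$ is an admissible division ring of characteristic $p$.

\subsection{Involutions of the projective line}
Let $\Omega(D)=D\cup\{\infty\}$ be the set of one-dimensional subspaces of the right vector space $D^2$ of columns. Here $x\in D$ stands for the span of $(x,1)^T$, and $\infty$ for the span of $(1,0)^T$. The group $GL(2,D)$ acts on $\Omega(D)$ by $x\mapsto(ax+b)(cx+d)^{-1}$. This action is triply transitive, because the stabilizer of $\infty$ contains the matrices
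$$
\tau_c=\begin{pmatrix}1&c\\0&1\end{pmatrix}:\ x\mapsto x+c,
\qquad
\mu_a=\begin{pmatrix}a&0\\0&1\end{pmatrix}:\ x\mapsto ax\quad(a\neq0).
$$

Let $\cI(D)$ be the set of matrices $r\in GL(2,D)$ with $r^2=1$, where $r$ is identified with $-r$. The identity matrix is excluded when $p\neq2$ and included when $p=2$. Two families of elements of $\cI(D)$ are
$$
s_b=\begin{pmatrix}-1&b\\0&1\end{pmatrix}:\ x\mapsto b-x,
\qquad
r_u=\begin{pmatrix}0&u\\u^{-1}&0\end{pmatrix}:\ x\mapsto ux^{-1}u\quad(u\neq0).
$$
The elements $s_b$ are pairwise distinct, while $r_u=r_v$ in $\cI(D)$ exactly when $u=\pm v$.

\begin{lemma}
\label{inv}
The following hold.
\begin{itemize}
\item[\rm(i)] The elements of $\cI(D)$ fixing $\infty$ are the $s_b$.
\item[\rm(ii)] The elements of $\cI(D)$ interchanging $\infty$ and $0$ are the $r_u$.
\item[\rm(iii)] If $p\neq2$, every element of $\cI(D)$ fixes exactly two points of $\Omega(D)$. If $p=2$, every element other than the identity fixes exactly one.
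\end{itemize}
\end{lemma}
\begin{proof}
(i) The matrix is upper triangular, and its diagonal entries have square $1$. After a change of sign, the diagonal is $(\pm1,1)$. If $p\neq2$ and the diagonal is $(1,1)$, then $r^2=1$ forces $r=1$, which is excluded.

(ii) The diagonal of the matrix vanishes, and $r^2=1$ says that the other two entries are inverse to each other.

(iii) If $rv=v\lambda$ with $v\neq0$, then $\lambda^2=1$, so $\lambda=\pm1$. For $p\neq2$, the space $D^2$ is the direct sum of the two eigenspaces, and neither is zero. For $p=2$ we have $(r-1)^2=0$, so the kernel of $r-1$ has dimension one unless $r=1$.
\end{proof}

\subsection{The plane $\Pi(D)$}
Define an incidence structure $\Pi(D)$ as follows.
\begin{itemize}
\item The {\em points} are the elements of $\Omega(D)$ and of $\cI(D)$.
\item The {\em lines} are the unordered pairs $[A,B]$ of elements of $\Omega(D)$, where $A=B$ is allowed.
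\item The line $[A,B]$ is incident with $A$, with $B$, and with those $r\in\cI(D)$ for which $r(A)=B$.
\end{itemize}
The group $GL(2,D)$ acts on $\cI(D)$ by conjugation, and so it acts on $\Pi(D)$ preserving incidence.

\begin{proposition}
\label{isplane}
$\Pi(D)$ is a projective plane. The set $\Omega(D)$ is an oval, its tangent at $A$ is $[A,A]$, and every line meets it.
\end{proposition}
\begin{proof}
We first show that two distinct lines have exactly one common point. If they are $[A,B]$ and $[A,C]$ with $B\neq C$, then $A$ is their only common point, since no $r$ sends $A$ to both $B$ and $C$. Suppose then that the two pairs are disjoint. By triple transitivity there are two cases.

If the lines are $[\infty,\infty]$ and $[a,b]$ with $a,b\in D$, their only common point is $s_{a+b}$, by Lemma \ref{inv}(i).

If the lines are $[\infty,0]$ and $[1,d]$ with $d\in D\setminus\{0,1\}$, then by Lemma \ref{inv}(ii) their common points are the $r_u$ with $r_u(1)=u^2=d$. There is such a point by (Q1), and only one by (Q2).

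It follows that two distinct points lie on at most one line. We show that they lie on at least one. Points $A,B\in\Omega(D)$ lie on $[A,B]$, and points $A\in\Omega(D)$, $r\in\cI(D)$ lie on $[A,r(A)]$. Now let $r,r'\in\cI(D)$. By Lemma \ref{inv}(iii) we may assume that $r$ fixes $\infty$. If $r'$ fixes $\infty$ too, both lie on $[\infty,\infty]$. Otherwise we may also assume that $r'(\infty)=0$, so that $r=s_b$ and $r'=r_u$. By (Q1), applied to $u^{-1}b$, there is a non-zero $z\in D$ with $z+z^{-1}=u^{-1}b$. Then
$$
s_b(uz)=b-uz=uz^{-1}=r_u(uz),
$$
and both points lie on $[uz,uz^{-1}]$.

Finally, $\Omega(D)$ is infinite because quadratically closed fields are infinite, and no line contains three of its points. So $\Pi(D)$ contains a quadrangle and is a projective plane. The assertions about $\Omega(D)$ follow from the definition of the lines.
\end{proof}

For $p=2$, the identity matrix lies on every tangent. We call it the {\em nucleus}.

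\subsection{The commutative case}
\begin{proposition}
\label{comm}
Let $L$ be a quadratically closed field. There is an isomorphism from $\Pi(L)$ onto $PG(2,L)$ which, in affine coordinates $(X,Y)$, sends $\Omega(L)$ onto the conic $Y=X^2$. It sends $a\in L$ to $(a,a^2)$, and it acts on the lines by
\begin{equation}
\label{lines}
[a,b]\mapsto\{Y=(a+b)X-ab\},\qquad[\infty,a]\mapsto\{X=a\},
\end{equation}
while $[\infty,\infty]$ goes to the line at infinity.
\end{proposition}
\begin{proof}
The stated map on lines is bijective because every quadratic polynomial over $L$ splits. Send $\infty$ to the infinite point of the vertical lines, and $s_b$ to the infinite point of slope $b$. By Lemma \ref{inv}, every other element of $\cI(L)$ has the form
$$
\tau_cr_u\tau_c^{-1}:\ x\mapsto c+\frac{u^2}{x-c},
$$
and these elements correspond bijectively to the pairs $(c,u^2)\in L\times L^*$. Send such an element to $(c,c^2-u^2)$. Together with $a\mapsto(a,a^2)$, this gives a bijection on points.

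For $a,b\in L$, the element $\tau_cr_u\tau_c^{-1}$ lies on $[a,b]$ if and only if $(a-c)(b-c)=u^2$. This equation is equivalent to $c^2-u^2=(a+b)c-ab$. The same element lies on $[\infty,a]$ if and only if $c=a$. The incidences of the points $s_b$ and of the points of $\Omega(L)$ are read off directly from (\ref{lines}).
\end{proof}

\section{Subplanes of $\Pi(D)$}
\label{sub}
Let $G$ be a group of automorphisms of $D$, possibly trivial, and let $E$ be the division ring of its fixed elements. Acting on coordinates and on matrix entries, $G$ induces collineations of $\Pi(D)$. Let $\Pi_G$ consist of the points and lines fixed by $G$, and put
$$
\Omega_G=\Omega(D)\cap\Pi_G=E\cup\{\infty\}.
$$
The group $GL(2,E)$ commutes with $G$. Hence it acts on $\Pi_G$, and it is triply transitive on $\Omega_G$.

\begin{lemma}
\label{fixed}
$\Pi_G$ is a projective plane. The set $\Omega_G$ is an oval of $\Pi_G$ with tangents $[A,A]$.
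\end{lemma}
\begin{proof}
The fixed elements of a collineation group are closed under joining and intersecting. The fixed points $\infty,0,1,s_0$ form a quadrangle, since $s_0$ fixes $\infty$ and $0$ and so lies on none of $[\infty,0]$, $[\infty,1]$, $[0,1]$. Thus $\Pi_G$ is a subplane. For $A\in\Omega_G$, the line $[A,B]$ is fixed by $G$ if and only if $B\in\Omega_G$. So $[A,A]$ is the only line of $\Pi_G$ which meets $\Omega_G$ in $A$ alone.
\end{proof}

Let $L$ be a quadratically closed commutative subfield of $D$. The inclusions $\Omega(L)\subseteq\Omega(D)$ and $\cI(L)\subseteq\cI(D)$ make $\Pi(L)$ a subplane of $\Pi(D)$. Put
$$
\Sigma_L=\Pi(L)\cap\Pi_G.
$$

\begin{lemma}
\label{sigma}
In the coordinates of Proposition \ref{comm}, $\Sigma_L$ is the subplane $PG(2,L\cap E)$ of $PG(2,L)$. It meets $\Omega_G$ in the conic $Y=X^2$, and the tangents of this conic are tangents of $\Omega_G$.
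\end{lemma}
\begin{proof}
Both $\Pi(L)$ and $\Pi_G$ contain the quadrangle $\infty,s_0,0,1$, which is the standard frame of $PG(2,L)$. Their intersection is a subplane of $PG(2,L)$ containing this frame, so it equals $PG(2,L_0)$ for a subfield $L_0$ of $L$. For $a\in L$, the point $(a,a^2)$ belongs to $\Pi_G$ if and only if $a\in E$. Therefore $L_0=L\cap E$. The remaining assertions follow from Proposition \ref{comm}.
\end{proof}

\begin{proposition}
\label{four}
Any four points of $\Omega_G$ lie in a Pappian subplane of $\Pi_G$, of characteristic $p$, which meets $\Omega_G$ in a conic whose tangents are tangents of $\Omega_G$. In particular, $\Omega_G$ is four-point Pascalian.
\end{proposition}
\begin{proof}
After applying an element of $GL(2,E)$, the given points are among $\infty,0,1,d$ for some $d\in E$. By (Q1), $d$ lies in a quadratically closed subfield $L$. The subplane $\Sigma_L$ has the required properties, by Lemma \ref{sigma}.

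A hexagon with vertices among the given points is inscribed in the conic of $\Sigma_L$. Its sides and its diagonal points are the same in $\Sigma_L$ as in $\Pi_G$. So it is Pascalian, by Pascal's theorem for conics.
\end{proof}

\begin{rem}
Some hexagons with six distinct vertices are Pascalian for a different reason: if two diagonal points lie on a tangent, so does the third. Indeed, take the tangent to be $[\infty,\infty]$. Then $\infty$ is not a vertex, for otherwise the two sides through $\infty$ would carry two diagonal points off this tangent. If the vertices are $a_1,\ldots,a_6$, the side $[a_i,a_{i+1}]$ meets the tangent in $s_{a_i+a_{i+1}}$. The equations $a_1+a_2=a_4+a_5$ and $a_2+a_3=a_5+a_6$ imply $a_3+a_4=a_6+a_1$.
\end{rem}

\section{Perspectivities and polarities preserving the oval}
\label{sym}

\begin{proposition}
\label{persp}
Let $r$ be a point of $\Pi_G$ off $\Omega_G$, other than the nucleus if $p=2$. Then $r$ is the center of an involutory perspectivity of $\Pi_G$ which preserves $\Omega_G$.
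\end{proposition}
\begin{proof}
The matrices $\pm r$ induce one and the same collineation $\rho$ of $\Pi(D)$, and $\rho^2=1$. The lines through the point $r$ are the lines $[A,r(A)]$, and $\rho$ fixes each of them. Since $G$ fixes the matrix $r$ up to sign, $\rho$ commutes with $G$. Hence $\rho$ preserves $\Pi_G$ and $\Omega_G$. By Lemma \ref{inv}(iii), it moves at least one of $\infty,0,1$.
\end{proof}

\begin{proposition}
\label{pol}
If $p\neq2$, then $\Omega_G$ is the set of absolute points of a polarity of $\Pi_G$.
\end{proposition}
\begin{proof}
For $A\in\Omega(D)$ put $\pi(A)=[A,A]$. For $r\in\cI(D)$ put $\pi(r)=[A,B]$, where $A$ and $B$ are the eigenspaces of $r$. Any two distinct points $A,B$ are the eigenspaces of exactly one element of $\cI(D)$. Thus $\pi$ is a bijection from the points to the lines of $\Pi(D)$.

We check that $P\in\pi(Q)$ is equivalent to $Q\in\pi(P)$. If $P,Q\in\Omega(D)$, both conditions mean that $P=Q$. If $P\in\Omega(D)$ and $Q\in\cI(D)$, both mean that $Q$ fixes $P$. For $r,r'\in\cI(D)$, the condition $r\in\pi(r')$ says that $r$ interchanges the eigenspaces of $r'$. This amounts to the matrix equation $rr'=-r'r$, which is symmetric in $r$ and $r'$ and fails for $r=r'$.

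So $\pi$ is a polarity whose absolute points are the points of $\Omega(D)$. It commutes with $G$, and therefore restricts to $\Pi_G$.
\end{proof}

\section{Elations whose axis is a tangent}
\label{elat}
Let $t=[\infty,\infty]$, and let $\cE$ be the group of elations of $\Pi_G$ with center $\infty$ and axis $t$. Recall that $\Pi_G$ is {\em $(\infty,t)$-transitive} if $\cE$ is transitive on the points other than $\infty$ of a line $m\neq t$ through $\infty$. The action on these points is then regular. A Moufang plane is $(P,m)$-transitive for every incident point-line pair $(P,m)$.

\begin{proposition}
\label{key}
If $\Pi_G$ is $(\infty,t)$-transitive, then $E$ is commutative.
\end{proposition}

Throughout this section we assume that $\Pi_G$ is $(\infty,t)$-transitive. For $x\in E$, let $P_x$ be the common point of $[\infty,0]$ and $[1,x]$. Projection from the point $1$ shows that the $P_x$ are distinct, and that they are all the points of $\Pi_G$ on $[\infty,0]$ other than $\infty$. We have $P_0=0$, and $P_{u^2}=r_u$ for $u\neq0$.

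Let $\beta(x)$ be the element of $\cE$ sending $0$ to $P_x$. Then $\beta:E\to\cE$ is a bijection. Put
$$
e(u)=\beta(u^2)\qquad(u\in E).
$$
For $a\in E^*$ and $c\in E$, the collineations $\mu_a$ and $\tau_c$ fix $\infty$ and $t$, so they normalize $\cE$. Moreover, $\mu_a$ fixes $0$, and $\mu_ar_u\mu_a^{-1}=r_{au}$. Hence
\begin{equation}
\label{conj}
\mu_ae(u)\mu_a^{-1}=e(au),\qquad\mu_a\tau_c\mu_a^{-1}=\tau_{ac}.
\end{equation}

\begin{lemma}
\label{local}
Let $L$ be a quadratically closed subfield of $D$, and let $x,y\in L\cap E$. Then $\beta(x)$ acts on $\Sigma_L$ as $(X,Y)\mapsto(X,Y-x)$. Furthermore,
$$
\beta(x)\beta(y)=\beta(x+y),\qquad\tau_y\beta(x)=\beta(x)\tau_y.
$$
\end{lemma}
\begin{proof}
The subplane $\Sigma_L$ contains the center and the axis of $\beta(x)$. It also contains $0=(0,0)$ and its image $P_x$, which is $(0,-x)$ by (\ref{lines}). The image of any further point is constructed from these data by joining and intersecting. So $\beta(x)$ induces an elation of $\Sigma_L$, and this is the stated translation. On $\Sigma_L$, the collineation $\tau_y$ is
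$$
(X,Y)\mapsto(X+y,\ Y+2yX+y^2).
$$
It follows that $\beta(x)\beta(y)\beta(x+y)^{-1}$ and $\tau_y\beta(x)\tau_y^{-1}\beta(x)^{-1}$ are elements of $\cE$ fixing $0$. Both are therefore trivial.
\end{proof}

\begin{lemma}
\label{global}
The group $\cE$ is abelian, and it commutes with $\tau_v$ for every $v\in E$. If $\cE$ is written additively, then for all $u,v\in E$,
\begin{align}
e(u+v)+e(u-v)&=2e(u)+2e(v),\label{par}\\
e(u+v)&=e(u)+e(v)\qquad\text{if }p=2.\label{two}
\end{align}
\end{lemma}
\begin{proof}
Let $u,v\in E$ with $u\neq0$. Put $w=u^{-1}v$, and choose a quadratically closed subfield $L$ containing $w$. By Lemma \ref{local}, $e(1)$ commutes with $e(w)$ and with $\tau_w$. Since $(1+w)^2+(1-w)^2=2+2w^2$, that lemma also gives
$$
e(1+w)e(1-w)=e(1)^2e(w)^2.
$$
For $p=2$ it gives $e(1+w)=e(1)e(w)$. Now conjugate by $\mu_u$ and use (\ref{conj}). We find that $e(u)$ commutes with $e(v)$ and with $\tau_v$, and that (\ref{par}) and (\ref{two}) hold. These statements are also true for $u=0$, because $e(0)$ is the identity and $e(-v)=e(v)$.

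It remains to see that the elements $e(u)$ generate $\cE$. If $p\neq2$, this follows from the identity
\begin{equation}
\label{polar}
\beta(4x)=e(x+1)\,e(x-1)^{-1},
\end{equation}
which is a case of Lemma \ref{local}. If $p=2$, each $x\in E$ has a unique square root $u$ in $D$. This root is fixed by $G$, so $u\in E$ and $\beta(x)=e(u)$.
\end{proof}

So far, $\beta$ is known to be additive only on commutative subfields. To prove Proposition \ref{key}, we show that it is additive on the whole of $E$, and that this forces commutativity. The argument depends on the characteristic.

\subsection{The case $p\neq2$}
We use the argument by which Jordan and von Neumann \cite{jn} derived bilinearity from the parallelogram law. By (\ref{polar}) and (\ref{par}), for all $x,y\in E$,
\begin{align*}
\beta(4x+4y)+\beta(4x-4y)
&=e(x+1+y)+e(x+1-y)\\
&\qquad-e(x-1+y)-e(x-1-y)\\
&=2e(x+1)-2e(x-1)\\
&=2\beta(4x).
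\end{align*}
By Lemma \ref{local}, $2\beta(4x)=\beta(8x)$. Every pair of elements of $E$ has the form $(4x+4y,\,4x-4y)$. Hence $\beta$ is an isomorphism from $(E,+)$ onto $\cE$.

Fix $a\in E^*$. Conjugation by $\mu_a$ is an automorphism of $\cE$, so it corresponds under $\beta$ to an additive map $\lambda:E\to E$. By (\ref{conj}),
$$
\lambda(x^2)=(ax)^2\qquad(x\in E).
$$
Since $2y=(y+1)^2-y^2-1^2$, it follows that
$$
\lambda(2y)=(ay+a)^2-(ay)^2-a^2=aya+a^2y.
$$
Taking $y=x^2$ gives $2axax=ax^2a+a^2x^2$. After cancelling $a$ on the left,
$$
x^2a-2xax+ax^2=0.
$$
This holds for all $a,x\in E$. For fixed $x$, it says that the derivation $\delta(a)=xa-ax$ satisfies $\delta^2=0$. Therefore
$$
0=\delta^2(a^2)=\delta^2(a)\,a+2\delta(a)^2+a\,\delta^2(a)=2\delta(a)^2.
$$
So $\delta(a)=0$ for all $a$, and $E$ is commutative.

\subsection{The case $p=2$}
Consider the set $\mathcal P$ of lines of $\Pi_G$ through $s_1$, other than $t$. These lines correspond bijectively to their intersection points $P_x$ with $[\infty,0]$. As $\cE$ fixes $s_1$, it acts regularly on $\mathcal P$.

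For $c\in E$, the collineation $\tau_c$ fixes the point $s_1$, because in characteristic two $s_1$ is the matrix $\tau_1$. So $\tau_c$ permutes $\mathcal P$, and it commutes with $\cE$ by Lemma \ref{global}. A regular abelian permutation group is its own centralizer in the symmetric group. Thus $\tau_c$ acts on $\mathcal P$ as a unique element $\gamma(c)\in\cE$, and the map $\gamma:E\to\cE$ is additive.

To compute $\gamma(c)$, choose a quadratically closed subfield $L$ containing $c$. The line $[0,1]$ belongs to $\mathcal P$, and $\tau_c$ sends it to $[c,c+1]$. By (\ref{lines}), these two lines of $\Sigma_L$ have equations $Y=X$ and $Y=X-(c^2+c)$. Lemma \ref{local} gives
$$
\gamma(c)=\beta(c^2+c)=e(c)+\beta(c).
$$
The map $e$ is additive by (\ref{two}), so $\beta$ is additive as well. Then the map $\beta^{-1}e:x\mapsto x^2$ is additive on $E$. This means that $xy+yx=0$ for all $x,y\in E$, and so $E$ is commutative.

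This proves Proposition \ref{key}. \qed

\section{Proof of Theorem \ref{main}}
By Proposition \ref{exist}, there is a non-commutative admissible division ring $D$ of characteristic $p$. Let $G$ be trivial, so that $E=D$, and put $\Pi=\Pi_G$ and $\Omega=\Omega_G$. By Proposition \ref{isplane}, $\Pi$ is an infinite projective plane and $\Omega$ is an oval which meets every line.

Property (I) is Proposition \ref{four}. Since $E$ is not commutative, Proposition \ref{key} shows that $\Pi$ is not $(\infty,t)$-transitive, and (II) follows. Property (III) comes from the action of $GL(2,E)$ and from Proposition \ref{persp}. Property (IV) is Proposition \ref{pol}.

For the last assertion, let $\ell$ be an odd prime. By (F2) there is a central division algebra $E$ of degree three over $\Q_\ell$. Choose $D$ and $G$ as in Proposition \ref{adic}. By Lemma \ref{fixed} and the propositions just cited, $\Pi_G$ and $\Omega_G$ have properties (I)--(IV) with $p=0$. The center of $D$ contains a square root $\omega$ of $\ell$, and $\omega\notin E$. The line $[\omega,-\omega]$ is fixed by $G$, so it is a line of $\Pi_G$. It contains no point of $\Omega_G$. \qed

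\begin{thebibliography}{99}

\bibitem{ar} R.~Artzy, Pascal's theorem on an oval, \emph{Amer. Math. Monthly} {\bf 75} (1968), 143--146.

\bibitem{bhp} J.~Bamberg, T.~Harris and T.~Penttila, On abstract ovals with Pascalian secant lines, \emph{J. Group Theory} {\bf 21} (2018).

\bibitem{bu1} F.~Buekenhout, Plans projectifs \`a ovo\"{\i}des pascaliens, \emph{Arch. Math.} {\bf 17} (1966), 89--93.

\bibitem{bu2} F.~Buekenhout, \'Etude intrins\`eque des ovales, \emph{Rend. Mat. e Appl.} {\bf 25} (1966), 333--393.

\bibitem{fa} G.~Faina, Pascalian configurations in projective planes, \emph{Ann. Discrete Math.} {\bf 30} (1986), 203--215.

\bibitem{fe} O.~Fernandes, On an oval with the four point Pascalian property, \emph{Canad. Math. Bull.} {\bf 27} (1984), 295--300.

\bibitem{ha} E.~Hartmann, \emph{Planar Circle Geometries: an Introduction to Moebius-, Laguerre- and Minkowski-planes}, lecture notes, Technische Universit\"at Darmstadt.

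\bibitem{ho} C.~E.~Hofmann, Specializations of Pascal's theorem on an oval, \emph{J. Geom.} {\bf 1} (1971), 143--153.

\bibitem{hp} D.~R.~Hughes and F.~C.~Piper, \emph{Projective Planes}, Springer, New York, 1973.

\bibitem{jn} P.~Jordan and J.~von Neumann, On inner products in linear, metric spaces, \emph{Ann. of Math.} {\bf 36} (1935), 719--723.

\bibitem{ks} H.~Karzel and K.~S\"orensen, Projektive Ebenen mit einem pascalschen Oval, \emph{Abh. Math. Sem. Univ. Hamburg} {\bf 36} (1971), 123--125.

\bibitem{ko} G.~Korchm\'aros, Old and new results on ovals in finite projective planes, in: \emph{Surveys in Combinatorics, 1991}, London Math. Soc. Lecture Note Ser. {\bf 166}, Cambridge University Press, 1991, 41--72.

\bibitem{la} T.~Y.~Lam, \emph{Introduction to Quadratic Forms over Fields}, American Mathematical Society, Providence, 2005.

\bibitem{pi} R.~S.~Pierce, \emph{Associative Algebras}, Springer, New York, 1982.

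\bibitem{ri} J.~F.~Rigby, Pascal ovals in projective planes, \emph{Canad. J. Math.} {\bf 21} (1969), 1462--1476.

\end{thebibliography}
\end{document}
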